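# Survival in a two-species reaction-superdiffusion system: two-loop density exponent and absence of anomalous correlation scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the trapping reaction $A+B\to A$ with reacting traps, $A+A\to(A,0)$, when both species perform Lévy flights with index $\sigma$. The exponents $\theta$ and $\phi$ of the $B$ particle density and correlation function have so far been calculated to first order in $\epsilon=\sigma-d$. We obtain $\theta$ to second order, as a convergent integral for arbitrary parameters and in closed form for equal mobilities in one dimension. At this order Lévy flights can no longer be mapped onto ordinary diffusion in an effective dimension. We also show that for mobile targets $\phi$ vanishes to all orders in $\epsilon$, and we trace the published nonzero value to a factor of two in one class of diagrams. A scaling argument shows that a positive $\phi$ requires a finite threshold to be crossed.

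## 1. Introduction

In low dimensions the kinetics of irreversible reactions is controlled by fluctuations, which the field-theoretic renormalization group (RG) treats systematically [1]. One of the simplest systems with a nontrivial exponent is

$$A+A\to\begin{cases}A&\text{with probability }p,\\ 0&\text{with probability }1-p,\end{cases}\qquad A+B\to A. \tag{1}$$

For ordinary diffusion on a line, its special cases include persistence in the Potts model [2] and three vicious walkers [3]. The $B$ particle density was calculated to one loop in [4–6]. Vollmayr-Lee *et al* [7] proposed that the correlation function has an anomalous dimension of its own, so that

$$\langle b\rangle\sim t^{-\theta},\qquad \tilde C_{BB}=\frac{\langle b(r,t)b(0,t)\rangle}{\langle b\rangle^2}-1\sim t^{\phi}F(r/t^{1/\sigma}), \tag{2}$$

with $\sigma=2$ in their case. Simulations in $d=1$ found $\phi>0$ for $p=1$, but did not reach a power law for $p<1$ [8].

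Jump lengths distributed as $r^{-d-\sigma}$ with $\sigma<2$ lower the critical dimension to $d_c=\sigma$ [9]. Shapoval, Blavatska and Dudka [10] extended the one-loop analysis of (1) to this case. We use the notation

$$\mu=\frac d\sigma,\quad \nu=\frac\epsilon\sigma=1-\mu,\quad \delta=\frac{D_B}{D_A},\quad z=1+\delta,\quad Q=\frac1{2-p},\quad \kappa=Qz .$$

Their anomalous dimensions give

$$\theta=\theta_S-\frac\nu2\left[\kappa+\kappa^2f(\delta)\right]+O(\nu^2),\qquad \phi=\frac{7\nu}{12-9p}+O(\nu^2). \tag{3}$$

Here $\theta_S=2Q\mu(z/2)^\mu$ is the Smoluchowski exponent and

$$f(\delta)=1+2\delta\Big[\ln\frac2z-1\Big]+(1-\delta^2)\Big[\mathrm{Li}_2\Big(\frac{\delta-1}{\delta+1}\Big)-\frac{\pi^2}6\Big]. \tag{4}$$

(The final formula for $\theta$ in [10] is printed with the opposite sign of the correction. The sign in (3) is the one that follows from their $\gamma_b^*$, and it agrees with [6].) They observed that (3) follows from the diffusive result through $d\to d_{\rm eff}=2d/\sigma$.

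The only two-loop result known to us is due to Krishnamurthy, Rajesh and Zaboronski [5], for $\sigma=2$ and $\delta=1$. It determines the combination $\theta(Q)+\theta(1-Q)$, but not $\theta$ itself.

Here we calculate the $O(\nu^2)$ term of $\theta$, and we show that the second formula in (3) must be replaced by $\phi=0$ at every order. We work within perturbative RG. One result, Eq. (27), rests on a further scaling assumption, which is stated there.

Section 2 derives exact equations for the pair correlations, and Sec. 3 discusses their renormalization. The exponents are obtained in Sec. 4. Section 5 treats the one-dimensional case explicitly, and Sec. 6 concludes. Details of the calculations are collected in three appendices.

## 2. Field-theoretical description

### 2.1. Field theory

The Doi–Peliti action of the model is [10]

$$S=\int d^dx\,dt\,\Big\{\bar a(\partial_t-\nabla^\sigma)a+\bar b(\partial_t-\delta\nabla^\sigma)b+\lambda(\bar a+\bar a^2)a^2+\lambda'(Q+\bar a)\bar b\,ab\Big\}-\int d^dx\,(a_0\bar a+b_0\bar b)_{t=0}. \tag{5}$$

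As usual we let $a_0\to\infty$. The moments of the fields are those of the Itô equations

$$\partial_ta=\nabla^\sigma a-\lambda a^2+\xi a,\qquad \partial_tb=\delta\nabla^\sigma b-Q\lambda'ab+\xi'b. \tag{6}$$

The complex white noises have strengths $\langle\xi\xi\rangle=-2\lambda$, $\langle\xi\xi'\rangle=-\lambda'$ and $\langle\xi'\xi'\rangle=0$. We write $\omega=|k|^\sigma$ and $\int_k=\int d^dk/(2\pi)^d$, and define $K$ by $\int_ke^{-\omega T}=KT^{-\mu}$.

### 2.2. Equations for the correlation functions

Let $u$, $h$ and $q=\tilde C_{BB}$ be the $AA$, $AB$ and $BB$ correlation functions, normalized as in (2). Introduce the effective rates $w=\lambda(1+u|_{r=0})$ and $j=\lambda'(1+h|_{r=0})$. By (6), the running decay exponents of $\langle a\rangle$ and $\langle b\rangle$ are

$$\mu_t=tw\langle a\rangle,\qquad \theta_t=Qtj\langle a\rangle=Q\mu_t\,j/w. \tag{7}$$

We define four contact functions $U$, $H_A$, $H_B$, $H_C$ by

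$$\begin{aligned}
\frac{\langle a^2(r)\,a(0)\rangle}{\langle a^2\rangle\langle a\rangle}&=1+2u+U,&
\frac{\langle a^2(r)\,b(0)\rangle}{\langle a^2\rangle\langle b\rangle}&=1+2h+H_A,\\
\frac{\langle a(r)\,(ab)(0)\rangle}{\langle a\rangle\langle ab\rangle}&=1+u+h+H_B,\quad&
\frac{\langle b(r)\,(ab)(0)\rangle}{\langle b\rangle\langle ab\rangle}&=1+h+q+H_C .
\end{aligned} \tag{8}$$

Itô's formula then gives the following exact equations in Fourier space:

$$\partial_tu=-2\omega u-2w-\frac{2\mu_t}t(u+U), \tag{9}$$

$$\partial_th=-z\omega h-j-\frac{\mu_t}t(h+H_A)-\frac{\theta_t}t(u+H_B), \tag{10}$$

$$\partial_tq=-2\delta\omega q-\frac{2\theta_t}t(h+H_C). \tag{11}$$

## 3. Renormalization

### 3.1. Power counting

At positive times the only divergent subdiagrams are two-particle ladders [1, 4, 11]. They are absorbed in the renormalized couplings, whose fixed points are $Kg_*=\nu+O(\nu^2)$ and $Kg'_*=z\nu+O(\nu^2)$ [10].

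The products $\lambda a^2$ and $\lambda'ab$ occur in the equations of motion, so they need no further renormalization. The product $b^2$ has no short-distance divergence either. No vertex creates traps, so two $B$ lines can be linked only by a subdiagram with an incoming trap line. Such a subdiagram corresponds to the operator $ab^2$, which has higher dimension.

The remaining divergences come from the initial time. Consider a connected group of vertices at times of order $s$, joined to much later vertices by $n_A$ trap lines and $n_B$ target lines. For $\delta>0$ all these lines are damped at large momentum, so their momenta are small compared with $s^{-1/\sigma}$.

Measure the fields in units of their mean values. The group is then a connected correlation function of $n_A+n_B$ dimensionless fields at zero momentum. It has the dimension of a volume to the power $n_A+n_B-1$, and at $\epsilon=0$ it is proportional to $s^{n_A+n_B-1}$, up to logarithms. Each trap line supplies one more factor of $s$, because relative fluctuations of $a$ relax as $s/t$. The region therefore contributes

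$$\int_0\frac{ds}{s}\,s^{\,2n_A+n_B-1}. \tag{12}$$

This diverges only for $n_A=0$, $n_B=1$. A divergent group thus lies on a single $B$ line next to its source, and is subtracted by renormalizing $b_0$, as was done for the density in [5].

It was noted in [7] that the factor $Z_{b^2}$ of the correlation function can be viewed as a renormalization of $b_0^2$. By (12), however, a group that links two $B$ lines converges. Each source is therefore renormalized separately, and to all orders

$$Z_{b^n}=(Z_b)^n. \tag{13}$$

All factors $Z_b$ cancel in $h$, $q$ and the ratios (8). These quantities have expansions in the renormalized couplings with coefficients that are finite at $\epsilon=0$.

### 3.2. Three-point functions

The contact functions start at second order in the couplings. To this order they can be calculated at tree level and at $d=\sigma$, with $\mu_t=1$, $\theta_t=\kappa$, $w=\nu/K$ and $j=zw$. The pair functions that enter are

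$$\begin{aligned}
u&=-2w\int_0^tds\,\frac{s^2}{t^2}e^{-2\omega(t-s)},\qquad
h=-\frac1t\int_0^tds\,[js+\kappa u(k,s)]\,e^{-z\omega(t-s)},\\
q&=-2\kappa\int_0^t\frac{ds}s\,h(k,s)\,e^{-2\delta\omega(t-s)}.
\end{aligned} \tag{14}$$

We factor Kirkwood's superposition product [12] out of the normalized three-point moments and keep the remainders $N$, $M$, $P$:

$$\begin{aligned}
\langle a_1a_2a_3\rangle/\langle a\rangle^3&=(1+u_{12})(1+u_{13})(1+u_{23})(1+N),\\
\langle a_1a_2b_3\rangle/\langle a\rangle^2\langle b\rangle&=(1+u_{12})(1+h_{13})(1+h_{23})(1+M),\\
\langle a_1b_2b_3\rangle/\langle a\rangle\langle b\rangle^2&=(1+h_{12})(1+h_{13})(1+q_{23})(1+P).
\end{aligned} \tag{15}$$

In position space, to second order,

$$U=u^2+N|_{1=2},\quad H_A=h^2+M|_{1=2},\quad H_B=uh+M|_{1=3},\quad H_C=hq+P|_{1=2}. \tag{16}$$

Let $k_1+k_2+k_3=0$ and $u_i=u(k_i,t)$, and similarly for $h_i$, $q_i$ and $\omega_i$. Put $\Gamma_3=\omega_1+\omega_2-\omega_3$, with $\Gamma_1$ and $\Gamma_2$ defined cyclically. Appendix A gives

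$$\Big(\partial_t+\omega_1+\omega_2+\omega_3+\frac3t\Big)N=\sum_{\rm cyc}\Big(\Gamma_3-\frac1t\Big)u_1u_2, \tag{17}$$

$$\Big(\partial_t+\omega_1+\omega_2+\delta\omega_3+\frac2t\Big)M=\delta\Gamma_3h_1h_2+\Big(\Gamma_2-\frac1t\Big)u_1h_3+\Big(\Gamma_1-\frac1t\Big)u_2h_3-\frac\kappa t(N+u_1u_2), \tag{18}$$

$$\Big(\partial_t+\omega_1+\delta\omega_2+\delta\omega_3+\frac1t\Big)P=\Big(\Gamma_1-\frac1t\Big)h_2h_3+\delta h_1(\Gamma_3q_2+\Gamma_2q_3)-\frac\kappa t\big[M_{123}+M_{132}+u_1(h_2+h_3)\big]. \tag{19}$$

The coincidence limits in (16) converge. When one momentum is fixed and the other two are large, the pair functions of the large momenta are $O(1/\omega)$. Any $\Gamma_i$ that multiplies only one of them grows with a smaller power than $\omega$. Every source therefore decays as a power, so $N$, $M$ and $P$ fall off faster than $1/\omega=|k|^{-d}$.

## 4. Results of renormalization

### 4.1. The $B$ particle density

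At late times $\mu_t\to\mu$ [9] and $\theta_t\to\theta$. By (7), $w$ and $j$ then decay as $t^{-\nu}$, so $u|_{r=0}$ and $h|_{r=0}$ tend to $-1$. These two conditions determine $\theta$.

We take the observation time as the unit of time, integrate (9) and (10) up to it, and then integrate over $k$. The conditions become

$$1+\Delta_u=2^\nu Kw\,\mathrm B(3\mu,\nu),\qquad 1+\Delta_h=z^{-\mu}Kj\,\mathrm B(2\mu,\nu)-2^\nu Kw\,\theta J. \tag{20}$$

Here $\mathrm B$ is the beta function, and $\Delta_u$, $\Delta_h$ are the contributions of the contact functions to $u|_{r=0}$, $h|_{r=0}$. The remaining integral is

$$J=\int_0^1\frac{d\tau}{\tau^{1+\mu}}\int_0^\tau\frac{s^{3\mu-1}\,ds}{[z(1-\tau)/2+\tau-s]^{\mu}}. \tag{21}$$

Both $\Delta_u$ and $\Delta_h$ are $O(\nu^2)$. Dividing the two conditions and using $j/w=\theta/(Q\mu)$, we obtain the two-loop exponent

$$\boxed{\;\theta=\theta_S\,\frac{\mathrm B(3\mu,\nu)}{\mathrm B(2\mu,\nu)-\theta_SJ}\,\big(1+\nu^2\Delta\big)+O(\nu^3)\;} \tag{22}$$

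where $\nu^2\Delta$ is the leading term of $\Delta_h-\Delta_u$:

$$\nu^2\Delta=\int_0^1ds\int_k\Big\{2sU\Big[e^{-2\omega(1-s)}+\kappa\int_s^1\frac{d\tau}{\tau^2}e^{-z\omega(1-\tau)-2\omega(\tau-s)}\Big]-(H_A+\kappa H_B)\,e^{-z\omega(1-s)}\Big\}. \tag{23}$$

The contact functions are taken at $(k,s)$ from (14) and (16)–(18).

The subintegrals of (23) converge by Sec. 3.2. When all momenta are large, the integrand is $O(\omega^{-3})$ after the time integrations, while the measure grows as $\omega^2$. Hence $\Delta$ is finite without any subtraction. It is a cubic polynomial in $\kappa$ with coefficients that depend on $\delta$ and $\sigma$.

As a check, at $\mu=1$ one finds

$$J=2\int_0^1dv\,\frac{v(1-v)\ln(2v/z)}{v-z/2}=-\frac{f(\delta)}2.$$

The first order of (22) is therefore the value of $\theta$ in (3).

### 4.2. The $B$ particle correlation function

By (13), the RG equation for $\tilde C_{BB}$ contains no anomalous dimension. At the fixed point $\tilde C_{BB}$ is a function of $r/t^{1/\sigma}$ alone. This function is nonzero, since (14) gives $q(k=0,t)=z^2wtQ(1-2Q/3)$. Thus, for every $p$, every fixed $\delta>0$ and every $\sigma\le2$,

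$$\boxed{\;\phi=0\quad\text{to all orders in }\epsilon.\;} \tag{24}$$

Since this contradicts (3), we confirm it in two ways at the order in question.

First, the second-order part of (11) at $k=0$ is finite. Indeed $H_C$ converges by Sec. 3.2, and both $h$ and $H_C$ at $k=0$ vanish as $t^\mu$ for $t\to0$, so the time integral converges too. A first-order $\phi$ would require a term $\nu^2t^\mu\ln t$, which is absent.

Second, Appendix C recalculates the relevant poles of [7, 10]. The term $-14Q/3$ in the class $F_3$ of [10] should be $-28Q/3$. With this one change, the calculation of [10] itself gives $\phi=0$.

It remains to explain the positive $\phi$ observed for $d=1$, $\sigma=2$, $p=1$. The early-time groups with $n_B=2$ generate an initial term $\bar b^2$, which is irrelevant by (12). It describes two targets that start close together. Let their joint survival probability decay as $t^{-\theta_2}$, and put $y=2\theta-\theta_2$. Since $\langle bb\rangle$ contains just two $B$ lines, this term enters linearly:

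$$q(k=0,t)\simeq A_1t^{\mu}+A_2t^{y}. \tag{25}$$

To calculate $y$, we add $q_0e^{-2\delta\omega t}$ to $q$. By (16) and (19), the part of $H_C(k=0)$ linear in $q_0$ at $t=1$ is

$$q_0\int_k\Big[h(k,1)e^{-2\delta\omega}+\int_0^1ds\,2\delta\omega\,s\,h(k,s)e^{-z\omega(1-s)-2\delta\omega s}\Big]=-q_0\int_k\int_0^1ds\,[js+\kappa u(k,s)]e^{-z\omega(1-s)-2\delta\omega s}.$$

Here we integrated by parts using (14). Equation (11) now gives

$$y=2\kappa\nu\int_0^1ds\Big[\frac{zs}{z(1-s)+2\delta s}-\frac{2\kappa}{s^2}\int_0^s\frac{v^2\,dv}{z(1+s)-2v}\Big]+O(\nu^2). \tag{26}$$

For $\delta=1$ this is $y=\kappa\nu[1-(\pi^2/3-3)\kappa]$. So there is a second anomalous dimension of order $\epsilon$, but it governs a correction to scaling of relative size $t^{y-\mu}$.

Assume now that the form (25) persists at finite $\epsilon$, with $A_2\ne0$. Then

$$\phi=\max\{0,\;2\theta-\theta_2-d/\sigma\}. \tag{27}$$

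For $d=p=\delta=1$ and $\sigma=2$ one has $\theta=3/2$ and $\theta_2=1.87375$ [7]. Equation (27) then reduces to the four-walker result $\phi=0.62625$ of [7], and the measured value is $0.628(3)$ [8].

On the other hand $\theta_2\ge\theta$, so (27) gives $\phi=0$ whenever $\theta\le d/\sigma$. This covers $p=0$, $\delta=1$ in any $d<\sigma$. The authors of [8] regarded their data for this case as compatible with a small exponent, whereas we predict slow saturation. A similar threshold, at $\theta=1/2$, was found by Bray and O'Donoghue [13] for persistent sites in the Potts chain.

## 5. Results for the one-dimensional case

For $\sigma<2$ the only physical dimension below $d_c$ is $d=1$, where $\nu=1-1/\sigma$. Within the accuracy of (22), $\Delta$ may be evaluated at $d=\sigma=1$. We do this for equal mobilities, $\delta=1$, so that $\kappa=2/(2-p)$. We write $\eta=1-\kappa$, $L=\ln2$ and $\zeta_n=\zeta(n)$.

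In this case $\mu J=\mathrm B(2\mu,\nu)-\mathrm B(3\mu,\nu)$, and (22) becomes

$$\theta=\frac{\kappa(1-\nu)(1+\nu^2\Delta)}{1+\eta\left[\nu/2+(7/4-\zeta_2)\nu^2\right]}+O(\nu^3). \tag{28}$$

At $\eta=0$ we have $h=u$ and $M=N$. Hence $H_A=U+\eta H_A^{(1)}+\eta^2H_A^{(2)}$, and likewise for $H_B$. Put

$$I[X]=\nu^{-2}\int_0^1ds\int_ke^{-2\omega(1-s)}X(k,s).$$

Equation (23) gives $\Delta=\Delta_1\eta+\Delta_2\eta^2+\Delta_3\eta^3$, where

$$\Delta_1=-I\big[(1-2s)U+H_A^{(1)}+H_B^{(1)}\big],\quad \Delta_2=I\big[H_B^{(1)}-H_A^{(2)}-H_B^{(2)}\big],\quad \Delta_3=I\big[H_B^{(2)}\big]. \tag{29}$$

The integrals are evaluated in Appendix B. In terms of $\Theta=\sum_{m>l\ge1}(-1)^{l-1}/(lm)^2=0.5685259$, they yield

$$\begin{aligned}
\Delta_2&=-11+20L+2\zeta_2-\tfrac94\zeta_3-5\zeta_4+4\Theta=0.310671,\\
\Delta_3&=-\tfrac56+\tfrac{10}3L-\tfrac52\zeta_2+\tfrac54\zeta_3+2\Theta=0.004445 .
\end{aligned} \tag{30}$$

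As in [5], we use a solvable value of $Q$ to constrain the polynomial. For $p=\delta=1$ and any $d<\sigma$,

$$\theta=1+d/\sigma. \tag{31}$$

This follows from the standard duality between coalescing walks and the voter model [14]. Take instantaneous reactions, unit jump rate and a fully occupied lattice. A target survives with the same probability $\mathcal S(t)$ with which a tagged trap meets no other trap. By translation invariance, $\mathcal S(t)$ is the probability that a given site holds a trap with exactly one ancestor.

The set of ancestors of a site is distributed as a voter cluster grown from that site, and it is nonempty with probability $\langle a\rangle$. The cluster can disappear only when it has size one, and it then does so at unit rate. Hence $\mathcal S=-d\langle a\rangle/dt$. Since $\mathcal S$ is monotone and $\langle a\rangle\sim t^{-\mu}$ [9], Eq. (31) follows.

Comparing (31) with (28) at $\eta=-1$ gives $\Delta_1=\Delta_2-\Delta_3-\zeta_2+3/2=0.161292$. Direct summation of the series for $\Delta_1$ in Appendix B gives $0.1613$. This is an independent check of (17), (18), (23) and the integrals.

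Expanding (28), we arrive at

$$\boxed{\;\theta=\kappa-\frac{\kappa(3-\kappa)}2\,\nu+\kappa(\kappa-1)(\kappa-2)\,(0.560671-0.004445\,\kappa)\,\nu^2+O(\nu^3)\;} \tag{32}$$

where the two constants are exactly $\Delta_2+1/4$ and $\Delta_3$. The new term lowers $\theta$ for all $0<p<1$. For example, at $\sigma=3/2$ and $p=1/2$ the truncated series changes from $0.963$ to $0.945$.

The coefficient of $\kappa^4\nu^2$ in $\theta$ is $-\Delta_3$ for any $\sigma$. If $\theta$ depended only on $d_{\rm eff}=2d/\sigma$, this number would be the same at $\sigma=1$ and $\sigma=2$. Appendix B shows that $\Delta_3$ is strictly smaller at $\sigma=2$, so the effective-dimension rule fails at two loops. In agreement with this, the constant $A=-0.006\ldots$ of [5] equals $-4\Delta_3$ at $\sigma=2$, whereas (30) gives $-4\Delta_3=-0.0178$.

## 6. Conclusions

We have carried the density exponent of the model (1) to second order in $\epsilon$. Equations (22) and (23) hold for all $p$, $\delta$ and $\sigma$. We evaluated them in closed form for $d=\delta=1$; for unequal mobilities the coefficient $\Delta$ is left as an explicit convergent integral. The dependence on $d/\sigma$ alone, seen at one loop, does not extend to two loops.

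The correlation function of mobile targets needs no renormalization beyond that of the density, so $\phi$ vanishes to all orders. Lévy flights offer a direct test, because $\epsilon$ can be made small in one dimension. For $\sigma=1.1$ and $p=\delta=1$, Eq. (3) predicts that $\langle b^2\rangle/\langle b\rangle^2$ grows as $t^{0.21}$, while we predict that it tends to a constant.

## Appendix A. Tree-level three-point functions

Put $a=\langle a\rangle(1+\chi)$ and $b=\langle b\rangle(1+\psi)$. At tree level, (6) reads

$$\partial_t\chi=\nabla^\sigma\chi-\frac{\chi+\chi^2}t+\xi(1+\chi),\qquad \partial_t\psi=\delta\nabla^\sigma\psi-\frac\kappa t\chi(1+\psi)+\xi'(1+\psi).$$

Let $T^N=\langle\chi_1\chi_2\chi_3\rangle$, $T^M=\langle\chi_1\chi_2\psi_3\rangle$ and $T^P=\langle\chi_1\psi_2\psi_3\rangle$. Denote the operators on the left of (17)–(19) by $\mathcal D_N$, $\mathcal D_M$, $\mathcal D_P$. Fourth moments factorize into pairs at this order, so Itô's formula gives

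$$\begin{aligned}
\mathcal D_NT^N&=-\frac2t\sum_{\rm cyc}u_1u_2-4w(u_1+u_2+u_3),\\
\mathcal D_MT^M&=-\frac2t(u_1+u_2)h_3-\frac\kappa t(T^N+u_1h_2+h_1u_2)-4wh_3-j(u_1+u_2+h_1+h_2),\\
\mathcal D_PT^P&=-\frac2th_2h_3-\frac\kappa t\big[T^M_{123}+T^M_{132}+u_1(q_2+q_3)+h_1(h_2+h_3)\big]-j(h_2+h_3+q_2+q_3).
\end{aligned}$$

By (15),

$$T^N=N+\sum_{\rm cyc}u_1u_2,\qquad T^M=M+h_1h_2+(u_1+u_2)h_3,\qquad T^P=P+h_2h_3+h_1(q_2+q_3).$$

We substitute these and differentiate the products using (14). All terms containing $w$ or $j$ explicitly cancel, and (17)–(19) remain.

## Appendix B. Two-loop contributions to the density

### B.1. Reduction to basic integrals

For $\delta=1$ we have $h=u+\eta c$. Both $u$ and $c$ have the form $-2wt\int_0^1dv\,g(v)e^{-2\omega t(1-v)}$. We denote their profiles $g$ by the same letters: $u(v)=v^2$ and $c(v)=v-v^2$.

Writing $M=N+\eta M^{(1)}+\eta^2M^{(2)}$ in (18) gives

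$$\mathcal D_MM^{(1)}=\frac{N+u_1u_2}t+\Gamma_3(c_1u_2+u_1c_2)+\Big(\Gamma_2-\frac1t\Big)u_1c_3+\Big(\Gamma_1-\frac1t\Big)u_2c_3,\qquad \mathcal D_MM^{(2)}=\Gamma_3c_1c_2 .$$

Each source has pair functions on two legs. We call the third leg the centre. The source acts at time $xs$, and two legs are joined at time $s$. The remaining leg, the spectator, carries the momentum $k$ in $I[\cdot]$. It is leg 3 for $H_A$ and leg 2 for $H_B$.

Propagation from $xs$ to $s$ supplies a weight $x^n$, with $n=2$ for $\mathcal D_M$ and $n=3$ for $\mathcal D_N$. The source $N/t$ amounts to the sources of (17) with weight $x^2-x^3$.

At $d=\sigma=1$, the largest of the $\omega_i$ equals the sum of the other two. In each of the three resulting sectors the measure is $\frac12K^2d\omega\,d\omega'$ in the two smaller variables. The momentum integrals are then elementary and lead to the kernels

$$\mathcal P(\alpha,\beta)=\int_0^1\!\!\int_0^1\frac{x^{n+1}s\,dx\,ds}{(1-\alpha xs)(1-\beta x)}=\sum_{l,m\ge0}\frac{\alpha^l\beta^m}{(l+2)(l+m+n+2)},$$

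$$\mathcal R(\alpha,\beta)=\int_0^1\!\!\int_0^1\frac{x^{n+1}s^2\,dx\,ds}{(1-\alpha xs)(1-\beta xs)}=\sum_{l,m\ge0}\frac{\alpha^l\beta^m}{(l+m+3)(l+m+n+2)}.$$

Put $\bar v=v+v'-1$. A source with vertex $1/t$ and profiles $g_1,g_2$ contributes to $2I$, in each sector, the integral of $g_1(v)g_2(v')$ over the unit square against one of the following kernels.

| Largest momentum | Spectator is the centre | Spectator carries $g_1$ | Spectator carries $g_2$ |
|---|---|---|---|
| centre | $E_0$: $\mathcal R(v,v')$ | $E_1$: $\mathcal P(v,v')$ | by symmetry |
| leg of $g_1$ | $G_0$: $\mathcal P(v,\bar v)$ | $G_1$: $\mathcal R(v,\bar v)$ | $G_2$: $\mathcal P(\bar v,v)$ |

A vertex $\Gamma$ vanishes in the first row. In the second row it equals $2\omega$ on the leg of $g_2$, and integration by parts replaces $g_2$ by $g_2^\flat=g_2(1)\hat\delta-dg_2/dv'$. Here $\hat\delta$ is a unit mass at $v'=1$, so that $u^\flat=\hat\delta-2v'$ and $c^\flat=2v'-1$.

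The products of pair functions in (16) contribute $Z[g_1,g_2]$, whose kernel is

$$\int_0^1ds\Big[\frac{s^2}{(1-vs)(1-v's)}+\frac s{1-\bar v}\Big(\frac1{1-vs}+\frac1{1-v's}\Big)\Big].$$

The sources of (17), with weight $x^n$, give

$$X_n=2(G_0+G_1+G_2)[u,u^\flat-u]-(E_0+2E_1)[u,u].$$

Taking $n=2$ in all other terms, we have

$$\begin{aligned}
2I[H_B^{(2)}]&=(G_1+G_2)[c,c^\flat],\qquad 2I[H_A^{(2)}]=2G_0[c,c^\flat]+Z[c,c],\\
2I[H_B^{(1)}]&=Z[c,u]+X_2-X_3+E_1[u,u-c]-E_0[c,u]+G_0[c,u^\flat-u]+G_0[u,c^\flat-c]\\
&\quad+G_1[u,u-c+2c^\flat]+G_1[c,u^\flat]+G_2[u,u+c^\flat]+G_2[c,2u^\flat-u].
\end{aligned}$$

### B.2. Values of the integrals

We integrate the series term by term. The $v'$ integral leaves powers of $v$ and $v-1$, so the $v$ integral gives beta functions. The sums at fixed $l+m$ follow from partial fractions and two identities, both proved by induction:

$$\sum_{m=0}^{i}(-1)^mm!\,(R-m)!=\frac{(R+1)!+(-1)^i(i+1)!\,(R-i)!}{R+2},$$

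$$\sum_{m=0}^{R}\frac{(-1)^mm!\,(R-m)!}{m+1}=(R+1)!\sum_{i=1}^{R+1}\frac{2(-1)^{i-1}-1}{i^2}.$$

What remains are standard Euler sums. With $\Theta'=\frac54\zeta_4-\Theta$ and $\Lambda=\zeta_3+\frac32\zeta_2L$, the results are as follows.

| Integral, $g_1$, $n$ | $g_2=\hat\delta$ | $g_2=1$ | $g_2=v'$ | $g_2=v'^2$ |
|---|---|---|---|---|
| $G_0,\,v,\,2$ | $\frac{\zeta_2}2-\frac14$ | $2-4L-\frac{3\zeta_2}2+3\zeta_2L$ | $\frac{11}4-8L-\frac{9\zeta_2}4+2\Lambda+\Theta'$ | $\frac{29}6-\frac{22L}3-\frac{3\zeta_2}4+2\Theta'$ |
| $G_0,\,v^2,\,2$ | $\frac12$ | $\frac34+2L+\frac{\zeta_2}4-2\zeta_3$ | $\frac{4L}3-\frac56$ | $\frac{8L}9-\frac{59}{144}-\frac{\zeta_2}{12}$ |
| $G_0,\,v^2,\,3$ | $\frac{11}{24}$ | not needed | $\frac{19}{36}+\frac{8L}9+\frac{\zeta_2}{12}-\zeta_3$ | $\frac{8L}9-\frac59$ |
| $G_1,\,v,\,2$ | $\frac14$ | $\frac{5\zeta_3}4-2L$ | $\frac74-4L-\frac{\zeta_2}4+\frac{5\zeta_3}4$ | $\frac{11}6-\frac{16L}3+\frac{\zeta_2}4+\frac{5\zeta_3}4$ |
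| $G_1,\,v^2,\,2$ | $\frac72-2\zeta_2$ | $8L-\frac14-\frac{9\zeta_2}4-\frac{5\zeta_3}4$ | $\frac{16L}3-\frac1{12}-\frac{5\zeta_2}4-\frac{5\zeta_3}4$ | $\frac{40L}9-\frac{103}{144}-\frac{\zeta_2}2-\frac{5\zeta_3}4$ |
| $G_1,\,v^2,\,3$ | $\frac{11}6-\zeta_2$ | not needed | $\frac{19}{36}+\frac{8L}9-\frac{2\zeta_2}3$ | $\frac7{12}-\frac{\zeta_2}3$ |
| $G_2,\,v,\,2$ | $\frac{\zeta_2}2-\frac14$ | $2L-2+\frac{3\zeta_3}4$ | $6L-\frac94-\frac{7\zeta_2}4+2\Theta$ | $\frac{44L}3-\frac{59}{12}-\frac{9\zeta_2}2+4\Theta$ |
| $G_2,\,v^2,\,2$ | $\frac12$ | $\frac{3\zeta_3}4-\frac{\zeta_2}4-\frac14$ | $\frac76-\frac{8L}3+\frac{\zeta_2}2$ | $\frac{133}{144}-\frac{16L}9+\frac{\zeta_2}4$ |
| $G_2,\,v^2,\,3$ | $\frac{11}{24}$ | not needed | $\frac{62L}9-\frac{20}9-\frac{13\zeta_2}6+2\Theta$ | $\frac{140L}9-\frac{361}{72}-\frac{29\zeta_2}6+4\Theta$ |

The remaining integrals are

$$\begin{aligned}
n=2:&\quad E_0[c,u]=\tfrac7{24}-\tfrac16\zeta_2,\quad E_0[u,u]=\tfrac23\zeta_2-\tfrac{25}{24},\quad E_1[u,u]=\tfrac18,\quad E_1[u,u-c]=\tfrac52-2\zeta_3,\\
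n=3:&\quad E_0[u,u]=\tfrac13\zeta_2-\tfrac12,\quad E_1[u,u]=2\zeta_3-\tfrac{55}{24},
\end{aligned}$$

$$Z[c,c]=\tfrac12-Z[c,u]=\tfrac{88}9L-\tfrac{29}{18}+4\zeta_2-4\Lambda .$$

Collecting terms,

$$\begin{aligned}
2I[H_B^{(2)}]&=-\tfrac53+\tfrac{20}3L-5\zeta_2+\tfrac52\zeta_3+4\Theta=0.00889,\\
2I[H_A^{(2)}]&=\tfrac{92}9-\tfrac{140}9L-\tfrac32\zeta_2+4\Theta'=0.11004,\\
2I[H_B^{(1)}]&=-\tfrac{121}9+\tfrac{280}9L-\tfrac52\zeta_2-2\zeta_3+4\Theta-4\Theta'=0.74028 .
\end{aligned}$$

Inserting these in (29) gives (30).

For the check of $\Delta_1$ we also need

$$\begin{aligned}
2I[H_A^{(1)}]&=2Z[c,u]+X_2-X_3+E_0[u,u]-2E_1[c,u]+2G_0[u,u+c^\flat]\\
&\quad+2G_0[c,u^\flat]+2G_1[c,u^\flat-u]+2G_2[u,c^\flat-c]=1.04891
\end{aligned}$$

and $2I[U]=Z[u,u]+X_3=2.81970$. The latter expression with an extra factor $s$ in every kernel gives $2I[sU]=2.46574$. Equation (29) then yields $\Delta_1=0.1613$.

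### B.3. Dependence on $\sigma$

For any $\sigma$, $\Delta_3$ is an integral of

$$K^{-2}\int_{k_1}\int_{k_2}\Gamma_3\,e^{-\alpha\omega_1-\beta\omega_2-\gamma\omega_3}$$

over a region with $\alpha,\beta\ge\gamma>0$, against a positive weight that does not depend on $\sigma$. This expression equals

$$\frac{\alpha+\beta+2\gamma}{(\alpha+\beta)^2(\alpha+\gamma)(\beta+\gamma)}\quad(d=\sigma=1),\qquad \frac{2\gamma}{(\alpha\beta+\beta\gamma+\gamma\alpha)^2}\quad(d=\sigma=2).$$

Scale to $\gamma=1$ and put $\rho=\alpha+\beta\ge2$. Since $\alpha\beta\ge\rho-1$, the ratio of the second expression to the first is at most $4\rho^3/[(\rho+2)(2\rho-1)^2]<1$. Hence $\Delta_3$ is strictly smaller at $\sigma=2$ than at $\sigma=1$.

## Appendix C. One-loop contributions to the correlation function

Consider the diagrams for $\tilde C_{BB}(k=0)$ in which each $B$ line carries one vertex $Q\lambda'\bar bab$ and no other. Their sum is $Q^2\lambda'^2V$, where $V$ is the connected trap correlation function at $k=0$, integrated over both times. At tree level

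$$V=-2\lambda\int_0^tds\,\langle a(s)\rangle^2\Big[\int_s^td\tau\,(s/\tau)^{\gamma}\Big]^2_{\gamma=2}=-\frac{2t}{3\lambda}.$$

The damping exponent is $\gamma=2\lambda t\langle a\rangle$, and

$$\partial_\gamma\ln V\big|_{\gamma=2}=-6\int_0^1ds\,(1-s)(1-s+s\ln s)=-\frac76 .$$

The one-loop poles come from the two-trap bubble. It multiplies a vertex $\lambda$ by $1-\Pi$, where $\Pi=\lambda Kt^\nu/\nu$, and consequently multiplies $\langle a\rangle$ by $1+\Pi$. The four places where this can happen are the four divergent classes of [7, 10]. In their normalization, a relative correction $m\Pi$ to $V$ appears in the class sum $F_i$ as $-4mQ/\epsilon$.

| Class | Corrected element | Relative change of $V$ | Coefficient of $Q/\epsilon$ found here | Coefficient in [10] |
|---|---|---|---|---|
| 1 | noise vertex | $-\Pi$ | $4$ | $4$ |
| 2 | densities entering the noise vertex | $2\Pi$ | $-8$ | $-8$ |
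| 3 | vertex in $\gamma$ | $\frac73\Pi$ | $-\frac{28}3$ | $-\frac{14}3$ |
| 4 | density in $\gamma$ | $-\frac73\Pi$ | $\frac{28}3$ | $\frac{28}3$ |

Classes 3 and 4 cancel, because they correct the two factors of the same product $\lambda\langle a\rangle$. The total change is $+\Pi$, which just replaces $1/\lambda$ by its renormalized value. This had to be so: $V$ involves only traps, and the single-species theory has no field renormalization [11].

An excess $m'Q/\epsilon$ in $\sum_iF_i$ produces an apparent exponent $\phi=m'Q\nu/(6-4Q)$. For [10] the excess is $m'=14/3$, which gives exactly the value $7\nu/(12-9p)$ in (3). The arXiv version of [7] has in addition $-4$ in class 2. Its excess is $m'=26/3$, which gives exactly the value $13\epsilon/(24-18p)$ reported there.
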